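\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Pil}{\mathbf{\Pi}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
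\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\poss}{poss}
\DeclareMathOperator{\rob}{rob}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\var}{var}

\title{Forcing Global $\Sigma$-Separation and a $\Delta^1_3$ Well-Order\\
with an Arbitrary Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa$ be a cardinal of uncountable cofinality in $L$. We find a ccc
extension of $L$ with $2^{\aleph_0}=\kappa$ and a parameter-free
$\Delta^1_3$ well-order of the reals, in which $\Sigma^1_n(a)$-separation
holds for every $n\geq3$ and every real $a$. Separation for $\Pi^1_n$ fails
at all these levels. This answers two questions of Hoffelner, who obtained
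such a well-order together with $\CH$ and boldface and lightface
$\Sigma^1_3$-separation.
\end{abstract}

\section{Introduction}

A definable well-order of the reals allows us to choose least witnesses. In
$L$, such choices determine on which side of the projective hierarchy the
following three properties hold.

\begin{definition}
A pointclass $\Gamma$ with dual class $\check\Gamma$ has
\begin{enumerate}[label=(\arabic*)]
\item \emph{separation} if, whenever $X_0,X_1\in\Gamma$ are disjoint, some
set in $\Gamma\cap\check\Gamma$ contains $X_0$ and misses $X_1$;
\item \emph{reduction} if any $X_0,X_1\in\Gamma$ have disjoint subsets
$Y_0\subseteq X_0$, $Y_1\subseteq X_1$ in $\Gamma$ with the same union;
\item \emph{uniformization} if every binary relation in $\Gamma$ contains a
function in $\Gamma$ with the same domain.
\end{enumerate}
\end{definition}

In $\ZFC$, separation holds for $\Sig^1_1$ and fails for $\Sig^1_2$. Addison
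\cite{Addison} used the canonical well-order to show that in $L$ it fails
for all $\Sig^1_n$ with $n\geq2$. The problem of forcing
$\Sig^1_3$-separation appears in Mathias' list \cite[Problem~3029]{Mathias}.
Harrington announced a solution for each single level in 1975 (see the
account in \cite{HoGlobal}), and Hoffelner published a proof for the third
level in \cite{HoSep}.

Two recent theorems of Hoffelner are closest to the present work. In
\cite{HoWO} he forces over $L$ a model of $\CH$ which has a parameter-free
$\Delta^1_3$ well-order and satisfies boldface and lightface
$\Sigma^1_3$-separation. He asks there whether a $\Delta^1_3$ well-order is
compatible with $\Sigma^1_3(a)$-separation for all reals $a$, and whether it
is compatible with $\Sig^1_3$-separation and $2^{\aleph_0}>\aleph_1$. In
\cite{HoGlobal} he forces $\CH$ together with $\Sigma^1_n(a)$-separation for
all $n\geq3$ and all $a$; that theorem does not provide a definable
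well-order. Above the third level, separation and a well-order are combined
in \cite{HoPiSide}, where both lie at level $n+3$ and the ground model has
$n$ Woodin cardinals. Projective well-orders of a large continuum originate
with Harrington \cite{Harrington}. In \cite{HoLC} they are combined with
$\Sigma$-uniformization, which excludes $\Sigma$-separation.

We answer both questions of \cite{HoWO} in one model and at all levels.

\begin{theorem}\label{thm:main}
In $L$, let $\kappa$ be a cardinal of uncountable cofinality. There is a ccc
forcing of size $\kappa$ in $L$ which forces the following.
\begin{enumerate}[label=(\arabic*)]
\item $2^{\aleph_0}=\kappa$.
\item For every $n\geq3$ and every real $a$, disjoint $\Sigma^1_n(a)$ sets
are separated by a $\Delta^1_n(a)$ set.
\item For every $n\geq3$ there are disjoint parameter-free $\Pi^1_n$ sets
which no $\Del^1_n$ set separates.
\item The reals carry a $\Delta^1_3$ well-order defined without parameters.
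\end{enumerate}
\end{theorem}

Item (2) implies boldface and lightface separation. So the case
$\kappa=\aleph_1$ contains both the main theorem of \cite{HoWO} and the
separation theorem of \cite{HoGlobal} quoted above. The ranges in
Theorem~\ref{thm:main} are optimal. The continuum always has uncountable
cofinality, and $\Sig^1_2$-separation is false. By Mansfield's theorem
\cite{Mansfield}, a $\Sigma^1_2(a)$ well-order of the reals implies
$\R\subseteq L[a]$, and then Addison's argument refutes (2).

\begin{corollary}\label{cor:main}
In the extensions of Theorem~\ref{thm:main}, neither $\Sig^1_n$ nor
$\Pil^1_n$ has reduction or uniformization for any $n\geq3$, and no
projective well-order of the reals has order type $\omega_1$.
\end{corollary}

The proof uses two forcings. The first is ccc. It makes a large level
$L_\lambda$, with one additional predicate, $\Sigma^1_3$-definable on a set
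of Cohen reals. Every real then has a canonical name, and comparing these
names in $<_L$ gives the well-order, whatever the predicate is. The second
forcing is $\kappa^+$-closed and produces the predicate. It writes down
Boolean values for the separating sets. Each pair of $\Sigma^1_n(a)$ sets
receives a finite list of candidate separators, and the last candidate is
correct if the pair is disjoint. Finally we pass to an elementary submodel
of size $\kappa$. Its part of the predicate is constructible, so only the
ccc forcing remains.

Several ideas are borrowed. Testing which memberships can still be forced,
and amalgamating the witnesses, is Hoffelner's method
\cite{HoSep,HoWO,HoGlobal}. The recursion which lifts our coding to higher
levels is that of \cite{HoGlobal}. Proposition~\ref{prop:completion} extends
the idea behind the initial requirement list of \cite{HoWO} to Boolean
values and to many parameters at once. Coding by the choice of a subforcing
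goes back to Jensen and Solovay \cite{JS}, and for coding over codes compare
\cite{HoMu}. Our coding uses a restricted Hechler forcing and a strongly
Luzin set, for which see \cite{Todorcevic}. The separators are modelled on
the certificate arguments for generic oracles in \cite{BI,FR}, and
Lemma~\ref{lem:truth} plays the role of Steel's retagging lemma
\cite{Steel}.

\subsection*{Organization}

Section~\ref{sec:facts} states the facts needed for
Corollary~\ref{cor:main}. The ccc coding and the canonical names are treated
in Section~\ref{sec:coding}. Section~\ref{sec:req} defines the conditions of
the closed forcing level by level and proves the main extension property.
Section~\ref{sec:generic} analyses its generic object. The main results are
proved in Section~\ref{sec:verification}, and Section~\ref{sec:questions}
lists open problems.

\subsection*{Notation}

The reals are $\R=\omega^\omega$. Boldface pointclasses are defined with
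real parameters. Two partial functions \emph{agree} if they coincide on
their common domain, and $p\res N$ is the restriction of $p$ to
$N\cap\dom p$. The Boolean complement of $d$ is $-d$. We use two
consequences of the ccc for a complete Boolean algebra without comment:
every join or meet is attained on a countable subfamily, and there is no
strictly increasing $\omega_1$-sequence. Standard facts on forcing and
Shoenfield absoluteness are in \cite{Jech}.

\section{Reduction and good well-orders}\label{sec:facts}

\begin{fact}[{see \cite[Chapter~4]{Moschovakis}}]\label{fact:classical}
For $\Gamma=\Sig^1_n$ or $\Pil^1_n$, uniformization implies reduction, and
$\Gamma$ cannot have both reduction and separation.
\end{fact}

A $\Del^1_n$ well-order $\prec$ of $\R$ of type $\omega_1$ is called
\emph{good} if the relation ``$x$ enumerates the $\prec$-predecessors of
$y$'' is $\Sig^1_n$.

\begin{fact}[Addison \cite{Addison}]\label{fact:addison}
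For $n\geq2$, a good $\Del^1_n$ well-order of $\R$ yields
$\Sig^1_n$-uniformization.
\end{fact}

\begin{fact}[{\cite[Theorem~2.1]{HoPiSide}}]\label{fact:red}
For $n\geq2$, $\Pil^1_n$-reduction is incompatible with a $\Del^1_n$
well-order of $\R$.
\end{fact}

These facts are not used in the proof of Theorem~\ref{thm:main}.

\section{The coding and the canonical names}\label{sec:coding}

All definitions are made in $L$ unless we say otherwise. Fix $\kappa$ as in
Theorem~\ref{thm:main}. Choose cardinals $\theta_{n,\xi}$ for $n<\omega$ and
$\xi<\kappa^{++}$, strictly increasing in $\xi$, such that
\[
\theta_{0,0}\geq\kappa^{++},\qquad
\mu_n:=\sup_{\xi<\kappa^{++}}\theta_{n,\xi}<\theta_{n+1,0}.
\]
Thus $\mu_n$ has cofinality $\kappa^{++}$. Let $\lambda$ be a regular
cardinal above all $\mu_n$ and put $A:=L_\lambda$. \emph{Definable} means
first order definable over $(A,\in)$ without parameters. In this section,
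$V$ is $L$ or a generic extension of $L$ with no new countable sequences of
elements of $L$.

\subsection{A strongly Luzin family}

Define $F_\alpha\colon\omega^{<\omega}\to\omega$ for $\alpha<\omega_1$ by
recursion. Let $\gamma_\alpha>\alpha$ be least such that $L_{\gamma_\alpha}$
satisfies $\ZFC^-$ and contains $(F_\beta:\beta<\alpha)$. Let $F_\alpha$ be
the $<_L$-least function which is Cohen generic over $L_{\gamma_\alpha}$.
Put $\FF:=\{F_\alpha:\alpha<\omega_1\}$.

A function belongs to $\FF$ iff this recursion produces it in some countable
$L_\gamma\models\ZFC^-$. Hence $\FF$ is definable, and it is $\Sigma^1_2$ in
every extension which preserves $\omega_1$.

\begin{lemma}\label{lem:luzin}
In $V$, let $1\leq k<\omega$. Every uncountable family of injective
$k$-tuples from $\FF$ with pairwise disjoint ranges is dense in some
nonempty open subset of $(\omega^{\omega^{<\omega}})^k$.
\end{lemma}

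\begin{proof}
Otherwise its closure is nowhere dense and has a code in some
$L_{\gamma_\alpha}$. Some tuple of the family consists of functions
$F_\beta$ with $\beta\geq\alpha$. By the product lemma it is Cohen generic
over $L_{\gamma_\alpha}$, so it avoids that closure, a contradiction.
\end{proof}

\subsection{The coding forcing}

The set $I$ of \emph{coordinates} consists of the \emph{Cohen coordinates}
$\la a\ra$ and the \emph{coding coordinates} $\la a,b,m,j\ra$, where
$a,b\in A$ and $m,j<\omega$. The \emph{predecessors} of $\la a,b,m,j\ra$
are, in this order,
\[
\la a\ra,\ \la b\ra,\ \la a,b,m,0\ra,\ \ldots,\ \la a,b,m,j-1\ra.
\]
A set of coordinates is \emph{closed} if it contains the predecessors of its
members.

For reals $y_0,\ldots,y_k$, let $[m;y_0,\ldots,y_k]$ be the real whose
$l$-th digit codes the sequence $(m,y_0(l),\ldots,y_k(l))$. We shall add a
real $x_\iota$ for each coordinate $\iota$. The \emph{word} of a coding
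coordinate $\iota=\la a,b,m,j\ra$ with predecessors
$\iota_0,\ldots,\iota_{j+1}$ is
\[
w_\iota:=[m;x_{\iota_0},\ldots,x_{\iota_{j+1}}].
\]

\begin{definition}
A condition $r\in\PP$ has a finite closed domain. It assigns to each
$\iota\in\dom r$ a \emph{stem} $s^r_\iota\in\omega^{<\omega}$ and a finite
\emph{side set} $H^r_\iota\subseteq\FF$, which is empty at Cohen
coordinates. The stems at the predecessors of $\iota$ must be at least as
long as $s^r_\iota$. They therefore determine the first $|s^r_\iota|$ digits
of the word of $\iota$, which we denote by $w^r_\iota$.

We let $r'\leq r$ if the domain, the stems and the side sets of $r'$ extend
those of $r$, and
\[
F(w^{r'}_\iota\res l)\leq s^{r'}_\iota(l)
\qquad(\iota\in\dom r,\ F\in H^r_\iota,\ |s^r_\iota|\leq l<|s^{r'}_\iota|).
\]
For closed $S\in V$ let $\PP_S:=\{r\in\PP:\dom r\subseteq S\}$.
\end{definition}

All stems of a condition can be extended to any sufficiently large common
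length. Treat predecessors first and use any sufficiently large digits. So a
$\PP_S$-generic filter $g$ gives reals $x_\iota$ for $\iota\in S$. We write
$c_a:=x_{\la a\ra}$, and $g_T:=g\cap\PP_T$ for closed $T\subseteq S$.

From now on a \emph{name} is a pair $\tau\in L$ which consists of a
countable closed set $\supp\tau$ and a code for a Borel function
$\R^{\supp\tau}\to\R$. The code refers to the $<_L$-least enumeration of
$\supp\tau$. The \emph{value} $\tau^g$ is the image of
$(x_\iota:\iota\in\supp\tau)$. The forcing $\PP$ and the set of names are
definable subsets of $A$.

\begin{lemma}\label{lem:P}
Let $S\in V$ be closed and let $g$ be $\PP_S$-generic over $V$.
\begin{enumerate}[label=(\alph*)]
\item $\PP_S$ is ccc in $V$ and is a complete suborder of $\PP$. For
$r\in\PP$, every extension of $r\res S$ in $\PP_S$ is compatible with $r$.
\item In $V$, every $\PP_S$-term for a real is forced to equal the value of
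some name with support contained in $S$.
\item If $T,T'\subseteq S$ are countable and closed, then
$\R\cap L[g_T]\cap L[g_{T'}]\subseteq L[g_{T\cap T'}]$. If
$\la a\ra\in S\setminus T$, then $c_a\notin L[g_T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions with the same stems on their common domain are compatible, by
taking unions of side sets. The $\Delta$-system lemma gives the ccc.
Restriction to $S$ preserves the order. If $r'\leq r\res S$ lies in $\PP_S$,
then $r'\cup(r\res(I\setminus S))$ extends $r'$ and $r$.

(b) Consider the set of $r\in\PP_S$ such that, for all $\iota\in\dom r$, we
have $s^r_\iota\subseteq x_\iota$ and $F(w_\iota\res l)\leq x_\iota(l)$
whenever $F\in H^r_\iota$ and $l\geq|s^r_\iota|$. It contains $g$. Any two
of its members have a common extension whose stems are long initial segments
of the $x_\iota$. So it equals $g$, and ``$r\in g$'' is a Borel property of
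the generic reals. A nice term for a real involves countably many
conditions, hence belongs to $L$, and (b) follows.

(c) Let $z=\tau^g=(\tau')^g$, where $\tau,\tau'$ have supports $T,T'$, and
let $r\in g_{T\cup T'}$ force $\tau=\tau'$. Suppose that $r_1\in\PP_T$
extends $r\res T$, forces $\tau(l)=h$, and satisfies
$r_1\res(T\cap T')\in g$. Take $r_2\in g_{T'}$ below $r\res T'$ and
$r_1\res(T\cap T')$ which forces $\tau'(l)=z(l)$. By (a), $r_1$ and $r_2$
have a common extension. It extends $r$, so $h=z(l)$. Such an $r_1$ exists
for every $l$, and this defines $z$ in $L[g_{T\cap T'}]$. For the last
assertion, take $T'=\{\la a\ra\}$ and note that $c_a$ is Cohen generic over
$L$.
\end{proof}

Let $\BB\in L$ be the Boolean completion of $\PP$. It is still complete and
ccc in $V$. Let $\BB_S$ be the complete subalgebra generated by $\PP_S$, and
let $\pi_S(d)$ be the least element of $\BB_S$ above $d\in\BB$. For
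$b\subseteq\PP$, Lemma~\ref{lem:P}(a) gives the first of the following
identities, and the second holds for any complete subalgebra:
\begin{equation}\label{eq:proj}
\pi_S\Big(\bigvee b\Big)=\bigvee_{r\in b}r\res S,\qquad
\pi_S(d\wedge d')=\pi_S(d)\wedge d'\quad(d'\in\BB_S).
\end{equation}

\subsection{The decoding formula}

Let $\Phi$ be the parameter-free $\Sigma^1_3$ formula
\[
\Phi(w)\quad:\Longleftrightarrow\quad
\exists z\ \forall F\in\FF\ \exists l_0\ \forall l\geq l_0\
\big(F(w\res l)\leq z(l)\big).
\]

\begin{lemma}\label{lem:decoding}
Let $S\in V$ be closed and let $g$ be $\PP_S$-generic over $V$. In $V[g]$,
$\Phi(w)$ holds iff $w=w_\iota$ for a coding coordinate $\iota\in S$.
\end{lemma}

\begin{proof}
Every $F\in\FF$ can be added to the side set at $\iota$, so $x_\iota$
witnesses $\Phi(w_\iota)$.

For the converse, suppose that $r^*$ forces that $\dot z$ witnesses
$\Phi(\dot w)$ and that $\dot w$ differs from all the words. For
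$\alpha<\omega_1$ choose $r_\alpha\leq r^*$ and $l_\alpha$ with
\[
r_\alpha\forces\forall l\geq l_\alpha\ F_\alpha(\dot w\res l)\leq\dot z(l).
\]
By passing to an uncountable set of indices we arrange the following.
\begin{itemize}
\item The numbers $l_\alpha$ have a constant value $l^*$.
\item The domains form a $\Delta$-system with root $D$, and the stems on $D$
do not depend on $\alpha$.
\item The sets $Y_\alpha:=\{F_\alpha\}\cup\bigcup_{\iota\in D}
H^{r_\alpha}_\iota$ form a $\Delta$-system with root $Y$, and
$F_\alpha\notin Y$. The number $k=|Y_\alpha\setminus Y|$ and the sets
$H^{r_\alpha}_\iota\cap Y$, $\iota\in D$, do not depend on $\alpha$.
\end{itemize}
Let $r$ be the condition with domain $D$, the common stems, and the side
sets $H^{r_\alpha}_\iota\cap Y$. Then $r\leq r^*$. List
$Y_\alpha\setminus Y$ as a tuple $\vec F_\alpha$ beginning with $F_\alpha$.
By Lemma~\ref{lem:luzin}, these tuples are dense in a basic open set $U$,
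which prescribes finitely many values. Let $\ell\geq l^*$ exceed these
values, the lengths of their arguments, and the lengths of the stems of $r$.

Extend all stems of $r$ to length $\ell$, using new digits $\geq\ell$. Then
extend further to a condition $r'$ for which there are $l\geq\ell$,
$v\in\omega^l$ and $h<\omega$ as follows. The condition $r'$ forces
$\dot w\res l=v$ and $\dot z(l)=h$, its stems on $D$ have length at least
$l$, and $v\neq w^{r'}_\iota\res l$ for all coding coordinates $\iota\in D$.

Let $U'$ be the open set of all $(F^0,\ldots,F^{k-1})\in U$ such that
$F^0(v)>h$ and
\[
F^j(w^{r'}_\iota\res l')\leq s^{r'}_\iota(l')
\qquad(j<k,\ \iota\in D\text{ a coding coordinate},\
|s^r_\iota|\leq l'<|s^{r'}_\iota|).
\]
It is nonempty. If $U$ prescribes one of the displayed values, then
$l'<\ell$ and the inequality holds by the choice of $\ell$. The other
displayed values can be taken to be $0$. The argument $v$ is neither among
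the displayed ones nor among those mentioned by $U$.

The space has no isolated points, so $\vec F_\alpha\in U'$ for infinitely
many $\alpha$. Choose one with $\dom r_\alpha\cap\dom r'=D$. Take the stems
of $r'$ on $\dom r'$, those of $r_\alpha$ on the rest of $\dom r_\alpha$,
and the unions of the side sets. This is a condition below $r'$. It is also
below $r_\alpha$: the required inequalities hold for $F\in Y$ since
$r'\leq r$, and for $F\notin Y$ since $\vec F_\alpha\in U'$. But it forces
$F_\alpha(\dot w\res l)>\dot z(l)$, a contradiction.
\end{proof}

\subsection{Canonical names}\label{sec:names}

Fix a recursive list $(\delta_m:2\leq m<\omega)$ of the $\in$-formulas with
two free variables. Fix also a definable set $Z\subseteq A$, which will be
specified in Section~\ref{sec:variables}. For a partial function $q$ on $A$,
let $I_q$ be the closed set which consists of all Cohen coordinates and all
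$\la a,b,m,j\ra$ such that
\[
\big(m\geq2\text{ and }A\models\delta_m(a,b)\big)\quad\text{or}\quad
\big(m<2,\ a=b\in Z\cap\dom q\text{ and }q(a)=m\big).
\]
We say that $q$ \emph{supports} a name $\tau$ if $\supp\tau\subseteq I_q$.

For the rest of this section, let $G\in V$ be a partial function on $A$
which maps all of $Z$ into $2$. Let $g$ be $\PP_{I_G}$-generic over $V$, and
work in $V[g]$. A relation between reals, integers and elements of $A$ is
called $\Sigma^1_n$ if it becomes a parameter-free $\Sigma^1_n$ relation
when each argument $a\in A$ is replaced by $c_a$. These relations are closed
under $\wedge$, $\vee$, number quantifiers, and existential quantifiers over
$\R$ and over $A$. For a countable $b\subseteq\PP$ put
\[
\side(b):=\begin{cases}
0,&\text{if }r\res I_G\in g\text{ for some }r\in b,\\
1,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem:definable}
The following relations are $\Sigma^1_3$.
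\begin{enumerate}[label=(\alph*)]
\item Every definable relation, also with integer arguments.
\item ``$a\in Z$ and $G(a)=m$'', and ``$S\subseteq I$ is countable and
$S'=S\cap I_G$''.
\item ``$G$ supports $\tau$ and $z=\tau^g$''.
\item ``$r\in g$'' and ``$\side(b)=\varepsilon$''.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:decoding}, $\Phi([m;y,y'])$ holds iff $(y,y')=(c_a,c_b)$
for some $\la a,b,m,0\ra\in I_G$. This gives the first relation of (b), and
(a) for binary relations, uniformly in the formula. Other arities reduce to
this case through the definable projections from tuples. The map
$j\mapsto c_j$ on $\omega$ is $\Sigma^1_3$, since a formula which defines
$j$ can be computed from $j$. This proves (a). Both $I_G$ and
$I\setminus I_G$ are now $\Sigma^1_3$. Checking the members of $S$ along its
least enumeration gives the rest of (b).

For $\iota=\la a,b,m,j\ra$, the statement ``$\iota\in I_G$ and $z=x_\iota$''
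is equivalent to
\[
\exists z_0,\ldots,z_{j-1}\ \Phi([m;c_a,c_b,z_0,\ldots,z_{j-1},z]).
\]
Together with (a), this allows us to say in a $\Sigma^1_3$ way that $G$
supports $\tau$, that a given real lists $(x_\iota:\iota\in\supp\tau)$, and
that another is the Borel code of $\tau$. Evaluating the code gives (c).

The truth value of ``$r\in g$'' is the value of a name with support $\dom r$
which is definable from $r$. Likewise $\side(b)$ is the value of a name
definable from $b$ and $I_G\cap\bigcup_{r\in b}\dom r$, with the latter set
as its support. So (d) follows from (a)--(c).
\end{proof}

For a real $z$, let $S(z)$ be the $<_L$-least countable closed set $S$ with
$z\in L[g_{S\cap I_G}]$. The \emph{canonical name} $\nu(z)$ is the
$<_L$-least name with support $S(z)\cap I_G$ and value $z$.

\begin{lemma}\label{lem:canonical}
The map $\nu\colon\R\to A$ is injective and has a $\Sigma^1_3$ graph.
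\end{lemma}

\begin{proof}
The map is total by Lemma~\ref{lem:P}(b), and injective as $\nu(z)^g=z$. Let
$\tau$ be any name with support $T\subseteq I_G$ and value $z$. By
Lemma~\ref{lem:P}(c), for every countable closed $S$,
\[
z\in L[g_{S\cap I_G}]\iff z\in L[g_{S\cap T}].
\]
Hence $\nu(z)=\rho$ iff there are $\tau,T,S,S',r\in A$ such that
\begin{enumerate}[label=(\roman*)]
\item $G$ supports $\tau$, $\tau^g=z$, $T=\supp\tau$, $S$ is countable and
closed, $S'=S\cap I_G$, and $r\in g\cap\PP_{T\cup S'}$;
\item $r$ forces in $\PP_{T\cup S'}$ over $L$ that $S$ is the least
countable closed set with $\tau^{\dot g}\in L[\dot g_{S\cap T}]$, and that
$\rho$ is the least name with support $S'$ and value $\tau^{\dot g}$.
\end{enumerate}
Clause (ii) only concerns equalities between names with support contained in
$T\cup S'$. The set of these names, the forcing $\PP_{T\cup S'}$ and the set
of $<_L$-predecessors of $S$ are elements of $A$. So (ii) is definable, and
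Lemma~\ref{lem:definable} applies.
\end{proof}

\section{Requirements and conditions}\label{sec:req}

We return to $L$ and define the conditions of the forcing which adds $G$.

\subsection{Variables and assignments}\label{sec:variables}

We write $\Sigma^1_3$ formulas as $\exists y\,\psi$ with $\psi\in\Pi^1_2$,
and $\Sigma^1_{n+4}$ formulas as $\exists y\,\neg\varphi$ with
$\varphi\in\Sigma^1_{n+3}$. A \emph{sentence} is a formula with names
substituted for its free variables.

\begin{definition}
The \emph{variables} are the following elements of $A$, tagged so that the
three kinds are distinct.
\begin{enumerate}[label=(\roman*)]
\item A \emph{requirement} of level $n+1$ is a tuple
$i=(n,\varphi_0,\varphi_1,\sigma)$, where $\varphi_0,\varphi_1$ are
$\Sigma^1_{n+3}$ formulas in two real variables and $\sigma$ is a name, the
\emph{parameter} of $i$. We write $\varphi^i_\varepsilon(\tau)$ for the
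sentence $\varphi_\varepsilon(\tau,\sigma)$.
\item If $i$ is a requirement of level $n+1$, a \emph{message} of $i$ in
\emph{slot} $k<\omega$ is a tuple $(i,k,\tau,b,y)$, where $\tau$ is a name,
$b\subseteq\PP$ is countable and $y<\lambda$. It is a \emph{signal} of level
$n$, and its \emph{parent} is $i$.
\item If $v$ is a signal of level $n+1$ and $y<\lambda$, then $(v,y)$ is a
signal of level $n$ with parent $v$.
\end{enumerate}
Let $Z$ be the set of signals of level $0$.
\end{definition}

All these notions are definable. Signals take the values $0$ and $1$. A
signal is a \emph{zero} of a function $p$ if $p$ gives it the value $0$, and
\emph{positive} in $p$ if $p$ gives it the value $1$. A requirement will
take values $(k,E)$, to be defined below, where $k<\omega$ is its
\emph{designated slot}.

Here is the intended meaning. A signal of level $n+1$ is positive iff it is
not the parent of a positive signal. This makes the positive signals of
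level $n$ a $\Sigma^1_{n+3}$ set. A positive message $(i,k,\tau,b,y)$
proposes $\bigvee b$ as the Boolean value of ``$\tau$ belongs to the
separating set for $i$''. Slots below the designated one are unrestricted,
slots above it remain empty, and $E$ prescribes which proposals may be made
in the designated slot.

An \emph{assignment} is a partial function $p$ which gives variables values
of the appropriate kind, such that
\begin{itemize}
\item $\dom p$ contains at most $\kappa$ requirements and at most $\kappa$
positive signals;
\item for each $n$, $p$ has fewer than $\mu_n$ zeros of level $n$.
\end{itemize}
Its restriction to the variables of level $\leq n$ is $p_{\leq n}$. Note
that $|p_{\leq n}|<\mu_n$. We call $p$ an \emph{$n$-assignment} if
$p=p_{\leq n}$. The union of at most $\kappa$ pairwise agreeing assignments
is an assignment.

A \emph{$\theta$-hull} is an elementary submodel $N\prec H(\lambda^{++})$ of
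size $\theta^+$ which is closed under $\theta$-sequences and contains the
sequence of all objects constructed before $N$ is chosen. By
$\mathsf{GCH}$, for infinite $\theta<\lambda$ every element of
$H(\lambda^{++})$ belongs to a $\theta$-hull. Since $\theta^+\subseteq N$,
each member of $N$ of size at most $\theta^+$ is a subset of $N$.

\subsection{The recursion}

By recursion on $n$ we define the values of the requirements of level $n$, a
set $K_n$ of $n$-assignments, and $\val(q,\varphi)\in\BB$ for $q\in K_n$ and
$\Sigma^1_{n+3}$ sentences $\varphi$. For a requirement $i$ of level $n+1$
we then put
\[
\val(q,i):=\bigvee_\tau
\big(\val(q,\varphi^i_0(\tau))\wedge\val(q,\varphi^i_1(\tau))\big).
\]
An \emph{$n$-test} is a $\Sigma^1_{n+3}$ sentence or a requirement of level
$n+1$.

\paragraph{The start.} $K_0$ is the set of all $0$-assignments. For
$\psi\in\Pi^1_2$ let
\[
\val(q,\exists y\,\psi(y)):=\bigvee\{\|\psi(\rho)\|:
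q\text{ supports $\rho$ and the parameters of }\psi\},
\]
where the Boolean values refer to forcing with $\PP$ over $L$.

\paragraph{The values of level $n+1$.} Suppose that $K_n$ and $\val$ on
$K_n$ are given. A \emph{value} for a requirement $i$ of level $n+1$ is a
pair $(k,E)$, where $k<\omega$ and $E$ is a set of \emph{entries}
$e=(i,\xi_e,u_e,d_e)$ whose last components are pairwise disjoint nonzero
elements of $\BB$. Thus $E$ is countable. We put
$d(E):=\bigvee_{e\in E}d_e$.

The ordinal $\xi_e<\kappa^{++}$ is the \emph{rank} of $e$. For an
$(n+1)$-assignment $t$, let $\rk(t)<\kappa^{++}$ be the least ordinal above
the ranks of all entries in its values at level $n+1$. We define the
entries, and functions $f^-_{e,\tau},f^+_{e,\tau}\colon K_n\to\BB$ for each
entry $e$ and name $\tau$, by recursion on the rank. Suppose that this has
been done for the ranks below $\xi$.

\begin{definition}\label{def:obey}
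Let $t$ be an $(n+1)$-assignment with $\rk(t)\leq\xi$. We say that
$q\in K_n$ \emph{obeys} $t$ if the following hold.
\begin{enumerate}[label=(O\arabic*)]
\item $q$ and $t$ agree.
\item Each requirement of level $n+1$ has positive messages in $q$ in only
finitely many slots.
\item No positive signal of level $n$ in $q$ has a parent which is a
positive signal in $t$.
\item If $(i,k',\tau,b,y)$ is a positive message of level $n$ in $q$ and
$t(i)=(k,E)$, then $k'\leq k$. If $k'=k$, then moreover
\[
d_e\wedge f^-_{e,\tau}(q)=d_e\wedge\bigvee b=d_e\wedge f^+_{e,\tau}(q)
\qquad(e\in E).
\]
\end{enumerate}
For an $n$-test $X$ put
$\poss(t,X):=\bigvee\{\val(q,X):q\in K_n\text{ obeys }t\}$.
\end{definition}

\begin{definition}\label{def:entry}
For each requirement $i$ of level $n+1$ choose a $\mu_n$-hull $N_{i,\xi}$
containing $i$ and $\xi$. An \emph{entry for $i$ of rank $\xi$} is a tuple
$e=(i,\xi,u,d)\in N_{i,\xi}$ such that $u$ is an $(n+1)$-assignment without
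zeros of level $n+1$, and
\[
\rk(u)\leq\xi,\qquad 0\neq d\in\BB,\qquad d\wedge\poss(u,i)=0.
\]
Let $C_e$ be the set of all $q\in K_n$ which obey $u$ and have size at most
$\theta_{n,\xi}$. For each name $\tau$ choose a $\theta_{n,\xi}$-hull
$N_{e,\tau}$ containing $e$ and $\tau$. For $s\in K_n$ put
\begin{align*}
f^-_{e,\tau}(s)&:=\bigvee\{\val(q,\varphi^i_0(\tau)):
q\in C_e,\ q\res N_{e,\tau}\subseteq s\},\\
f^+_{e,\tau}(s)&:=\bigvee\{\val(q,\varphi^i_0(\tau)):
q\in C_e,\ q\res N_{e,\tau}\text{ agrees with }s\}.
\end{align*}
\end{definition}

This completes the recursion on the rank. The functions $f^\pm_{e,\tau}$
depend only on $s\res N_{e,\tau}$, and
\begin{equation}\label{eq:f}
s\subseteq s'\quad\Longrightarrow\quad
f^-_{e,\tau}(s)\leq f^-_{e,\tau}(s')\leq f^+_{e,\tau}(s')\leq f^+_{e,\tau}(s).
\end{equation}
So the equations in (O4), once true, remain true when $q$ is enlarged.

\paragraph{The conditions of level $n+1$.} For $(n+1)$-assignments, write
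$t\sqsubseteq t'$ if $\dom t\subseteq\dom t'$ and $t'$ has the same values
as $t$ on $\dom t$, except that a value $(k,E)$ at level $n+1$ may be
replaced by $(k,E')$ with $E\subseteq E'$.

\begin{definition}\label{def:K}
Let $p$ be an $(n+1)$-assignment with $p_{\leq n}\in K_n$. A requirement $i$
of level $n+1$ with $p(i)=(k,E)$ is \emph{settled} in $p$ if
\[
u_e\sqsubseteq p\ \text{ for all }e\in E,\qquad\text{and}\qquad
d(E)\vee\val(p_{\leq n},i)=1.
\]
We call $p$ a \emph{precondition} of level $n+1$ if $p_{\leq n}$ obeys $p$
and all requirements of level $n+1$ in $\dom p$ are settled in $p$. The set
$K_{n+1}$ consists of the preconditions whose domain contains the parent of
each of their positive signals of level $n$. For $p\in K_{n+1}$ and
$\varphi\in\Sigma^1_{n+3}$ put
\[
\val(p,\exists y\,\neg\varphi(y)):=\bigvee\{-\poss(p,\varphi(\rho)):
p\text{ supports $\rho$ and the parameters of }\varphi\}.
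\]
\end{definition}

This completes the recursion on $n$. The hulls $N_{i,\xi}$ ensure that a
requirement of level $n+1$ has at most $\mu_n^+\leq\theta_{n+1,0}$ values.
Let $N$ be a $\theta$-hull with $\theta\geq\theta_{n,0}$ which is chosen
after $K_n$ has been defined. If $N$ contains a variable of level $\leq n$,
it therefore contains all its values. Hence
\begin{equation}\label{eq:trace}
q\res N\in N\qquad\text{for every $n$-assignment $q$ with }|q|\leq\theta.
\end{equation}

\subsection{Basic properties}

\begin{lemma}\label{lem:basic}
Let $X$ be an $n$-test and let $t,t'$ be $(n+1)$-assignments.
\begin{enumerate}[label=(\alph*)]
\item If $t\sqsubseteq t'$, then whatever obeys $t'$ obeys $t$, and so
$\poss(t',X)\leq\poss(t,X)$. Obedience to $t$ does not depend on the zeros
of level $n+1$ in $t$.
\item If $q\subseteq q'$ belong to $K_n$, then $\val(q,X)\leq\val(q',X)$.
\item The union of at most $\kappa$ pairwise agreeing members of $K_n$ is in
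$K_n$. If two agreeing members of $K_n$ obey $t$, so does their union.
\item $K_n$ is closed under adding fewer than $\mu_n$ zeros of level $n$.
\item Let $m\geq n$, $p\in K_m$ and $p_{\leq n}\subseteq s\in K_n$. If $s$
and $p$ have the same positive signals of level $n$, then $p\cup s\in K_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is read off from Definition~\ref{def:obey}, and it implies (b) and
(d). By (b), a settled requirement stays settled when the assignment is
enlarged.

We prove (c) by induction. Consider a union of members of $K_{n+1}$. Each
positive signal of level $n$ comes from a member whose domain also contains
its parent. So (O3) and (O4) hold for this signal in that member, and they
persist by \eqref{eq:f}. Clause (O2) follows from (O4), because all parents
lie in the domain. The second assertion of (c) follows from \eqref{eq:f} and
the fact that the union of two finite sets of slots is finite.

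Part (e) follows by induction on $m$. In the step to $m>n$ there is no new
positive signal of level $m-1$, so there is no new instance of (O2)--(O4).
\end{proof}

\begin{lemma}\label{lem:trim}
Let $q\in K_n$ obey $t$, let $\rk(t)\leq\xi$, and let $X$ be an $n$-test.
Then some $q'\subseteq q$ in $K_n$ obeys $t$ and satisfies
$|q'|\leq\theta_{n,\xi}$ and $\val(q',X)=\val(q,X)$.
\end{lemma}

\begin{proof}
Delete from $q$ all zeros of level $n$, with the following exceptions.
\begin{itemize}
\item Keep those which lie in $N_{e,\tau}$ for one of the at most $\kappa$
pairs $(e,\tau)$ occurring in (O4) for $q$ and $t$. These hulls have size at
most $\theta_{n,\xi}$, since $\xi_e<\xi$.
\item If $n\geq1$, keep the parents of the positive signals of level $n-1$.
\item If $n=0$, the joins which define $\val(q,X)$ are attained on countably
many names. Keep the countably many zeros which $q$ uses to support these
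names and the parameters of $X$.
\end{itemize}
The result $q'$ has size at most $\theta_{n,\xi}$. If $n\geq1$, its
requirements of level $n$ remain settled, as the assignments $u_e$ in their
entries have no zeros of level $n$. So $q'\in K_n$, and $q'$ obeys $t$ by
the first item. The value is unchanged, by the last item if $n=0$ and by
Lemma~\ref{lem:basic}(a) if $n\geq1$.
\end{proof}

\begin{lemma}\label{lem:entry}
Let $t$ be an $(n+1)$-assignment of rank $\xi$ without zeros of level $n+1$.
Let $i$ be a requirement of level $n+1$ with $t(i)=(k,E)$, and suppose that
$d:=-(d(E)\vee\poss(t,i))$ is nonzero. Then there is an entry $(i,\xi,u,d)$
with $u\subseteq t$.
\end{lemma}

\begin{proof}
Let $N:=N_{i,\xi}$ and $u:=t\res N$. For a requirement of level $n+1$ in
$N$, the set of its values with entries of rank below $\xi$ belongs to $N$
and has size at most $\mu_n^+$. So it is a subset of $N$. The same applies
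to the values at lower levels. As $|t|<\mu_n$, we get $u\in N$.

The join $\poss(u,i)$ is attained on countably many $q$ which obey $u$, and
by elementarity we can take them in $N$. The variables of such a $q$ and
their parents lie in $N$, so $q$ obeys $t$. Thus $\poss(u,i)=\poss(t,i)$. It
follows that $d\in N$ and that $(i,\xi,u,d)$ is an entry.
\end{proof}

\subsection{Completing preconditions}

To turn a precondition into a condition, we have to settle the parents of
all its positive messages. Settling one requirement may add messages for the
others, and each of them must keep an unused slot. We therefore treat them
together.

\begin{proposition}\label{prop:completion}
The following hold for all $n<\omega$.
\begin{itemize}[leftmargin=3em]
\item[$(\mathrm T_n)$] Let $\theta_{n,0}\leq\theta<\mu_n$, and let $N$ be a
$\theta$-hull chosen after $K_n$ has been defined. Let $s,q\in K_n$ with
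$|q|\leq\theta$. Suppose that $q\res N$ agrees with $s$ and that its
positive signals of level $n$ are positive in $s$. Then there is
$s'\in K_n$ with $s\cup(q\res N)\subseteq s'$ and $|s'|\leq|s|+\theta$,
which has the same positive signals of level $n$ as $s$.
\item[$(\mathrm C_n)$] Let $p$ be a precondition of level $n+1$, and let $J$
be a set of at most $\kappa$ requirements of level $n+1$. Then there is
$p'\in K_{n+1}$ with $p\subseteq p'$ and $J\subseteq\dom p'$, whose only new
signals of level $n+1$ are at most $\kappa$ zeros. Each
$i\in J\setminus\dom p$ without positive messages in $p$ receives the
designated slot $0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $(\mathrm T_0)$ take $s'=s\cup(q\res N)$. We show that
$(\mathrm C_{n-1})$ implies $(\mathrm T_n)$ for $n\geq1$, and that
$(\mathrm T_n)$ implies $(\mathrm C_n)$.

\medskip\noindent
\emph{Proof of $(\mathrm T_n)$ for $n\geq1$.} Let $s^-$ be $s$ without its
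zeros of level $n$, so that $|s^-|\leq\theta$. By \eqref{eq:trace}, both
$q\res N$ and $s^-\res N$ belong to $N$. By elementarity there is
$q'\in K_n\cap N$ of size at most $\theta$ which extends $q\res N$ and
agrees with $s^-\res N$. Since $\dom q'\subseteq N$, it agrees with $s^-$.
Put
\[
p:=s\cup(q\res N)\cup q'_{\leq n-1}.
\]
We check that $p$ is a precondition of level $n$. The parents of the
positive signals of level $n-1$ in $s$ lie in $\dom s$, so $s_{\leq n-1}$
obeys $p$. Those for $q'$ lie in $\dom q'$, and on $\dom q'$ every nonzero
value of $p$ is the value of $q'$. So $q'_{\leq n-1}$ obeys $p$ too. By
Lemma~\ref{lem:basic}(c), $p_{\leq n-1}$ belongs to $K_{n-1}$ and obeys $p$.

The requirements of level $n$ in $\dom s$ remain settled. Let $j\in N$ be a
requirement of level $n$ with $q(j)=(k,E)$. For $e\in E$ we have $e\in N$
and $|u_e|<\mu_{n-1}$, so $\dom u_e\subseteq N$. Thus $u_e\sqsubseteq q$
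gives $u_e\sqsubseteq q\res N\subseteq p$. Also
$d(E)\vee\val(q'_{\leq n-1},j)=1$, because $j$ is settled in $q'$. So $j$ is
settled in $p$. Now $(\mathrm C_{n-1})$, applied to $p$, provides $s'$.

\medskip\noindent
\emph{Proof of $(\mathrm C_n)$.} It suffices to prove the following.
\begin{itemize}[leftmargin=3em]
\item[$(*)$] For $p$ and $J$ as in $(\mathrm C_n)$, there is a precondition
$p^*\supseteq p$ with $J\subseteq\dom p^*$ and no new signals of level
$n+1$, which satisfies the clause on the slot $0$.
\end{itemize}
Indeed, apply $(*)$ $\omega$ times, each time adding to $J$ the parents of
the current positive messages of level $n$. In the union, each such message
satisfies (O4) from some stage on, and (O2) follows. So the union is a
precondition. The missing parents are at most $\kappa$ signals of level
$n+1$, and we give them the value $0$.

To prove $(*)$ we may assume that $p$ has no zeros of level $n+1$, since
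these can be removed and restored at the end. Put
\[
\xi^*:=\rk(p)+\kappa^+<\kappa^{++},\qquad\theta:=\theta_{n,\xi^*}.
\]
A requirement of level $n+1$ is \emph{new} if it is not in $\dom p$. An
\emph{approximation} is an $(n+1)$-assignment $t\supseteq p$ such that
\begin{enumerate}[label=(A\arabic*)]
\item $t_{\leq n}\in K_n$, $|t|\leq\theta^+$ and $\rk(t)<\xi^*$;
\item $t$ has the same positive signals of level $n$, and the same signals
of level $n+1$, as $p$;
\item if $i$ is new and $t(i)=(k,E)$, then $u_e\sqsubseteq t$ for all
$e\in E$, and the positive messages of $i$ in $p$ lie in slots below $k$.
\end{enumerate}
For every approximation, $t_{\leq n}$ obeys $t$. We obtain a first
approximation by giving each new $i\in J$ the value $(k,\varnothing)$ with
the least $k$ allowed by (A3). Such a $k$ exists by (O2). A
$\sqsubseteq$-chain of approximations of length below $\kappa^+$ has an
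upper bound: take the union, and unite the sets of entries at each
requirement. The rank stays below $\xi^*$ since $\xi^*$ has cofinality
$\kappa^+$.

\smallskip
\emph{Step 1: Stable approximations.} Call an approximation $t$
\emph{stable} if $t\subseteq t'$ for every approximation $t'\sqsupseteq t$.
We claim that every approximation has a stable $\sqsubseteq$-extension.
Along a chain, the set of entries at a fixed requirement grows only
countably often, by the ccc. So we can pass to an extension beyond which it
cannot grow. Do this successively for the at most $\kappa$ requirements in
the domain, and repeat the procedure $\omega$ times. The limit is stable.
Note also that the union of a chain of at most $\kappa$ stable
approximations is stable.

Let $t$ be stable, and let $i$ be new with $t(i)=(k,E)$. Then
\begin{equation}\label{eq:stable}
d(E)\vee\poss(t',i)=1\qquad\text{for every approximation }t'\supseteq t.
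\end{equation}
Otherwise Lemma~\ref{lem:entry} gives an entry of rank $\rk(t')$ which can
be added to $t'(i)$. The result is an approximation, contrary to stability.

\smallskip
\emph{Step 2: Witnesses which avoid small sets.} For $q\in K_n$, let
$\var(q)$ consist of $\dom q$ and the parents of the positive messages of
level $n$ in $q$. For an approximation $t$, a requirement $i$ of level $n+1$
and a set $B$ of variables, put
\begin{align*}
R(t,i,B)&:=\bigvee\{\val(q,i):q\text{ obeys }t,\ |q|\leq\theta,\
\var(q)\cap B\subseteq\dom t\},\\
\rob(t,i)&:=\bigwedge\{R(t,i,B):|B|\leq\theta^+\}.
\end{align*}
Since $R$ is decreasing in $B$, the ccc shows that the meet is attained at a
single $B$. If $t\subseteq t'$ are approximations, then every $q$ counted in
$R(t,i,B\cup\dom t')$ obeys $t'$ and is counted in $R(t',i,B)$. Hence
$\rob(t,i)\leq\rob(t',i)$.

Let $t$ be stable, let $i$ be new with $t(i)=(k,E)$, and suppose that
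$d(E)\vee\rob(t,i)\neq1$. We claim that there is a stable $t_2\supseteq t$
with $\rob(t_2,i)>\rob(t,i)$.

Choose a $\theta$-hull $N$ containing $p$, $\xi^*$ and $t$. Extend $t$ to an
approximation $t_0$ by giving the value $0$ to all signals of level $n$ in
$N\setminus\dom t$. By \eqref{eq:stable}, $\poss(t_0,i)\not\leq\rob(t,i)$.
By Lemma~\ref{lem:trim} there is $q$ which obeys $t_0$ and satisfies
\[
|q|\leq\theta,\qquad\val(q,i)\not\leq\rob(t,i).
\]
The positive signals of level $n$ in $q\res N$ are positive in $t$. So
$(\mathrm T_n)$ gives $s\in K_n$ of size at most $\theta^+$ which contains
$t_{\leq n}\cup(q\res N)$ and has no further positive signals of level $n$.
By \eqref{eq:trace} and elementarity we can take $s\in N$.

Extend $t\cup s$ as follows. Each requirement $j$ of level $n+1$ in
$(\var(q)\cap N)\setminus\dom t$ receives a value $(k_j,\varnothing)$, where
$k_j$ exceeds the slots of all positive messages of $j$ in $p$ and in $q$.
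The result is an approximation, and it belongs to $N$ by closure. By Step~1
and elementarity, it has a stable $\sqsubseteq$-extension $t_2\in N$. Then
$t\subseteq t_2$, as $t$ is stable, and
\[
\dom t_2\subseteq N,\qquad q\res N\subseteq t_2,\qquad
\var(q)\cap N\subseteq\dom t_2.
\]
It follows that $q$ obeys $t_2$. For (O4), the values on $\dom t$ have not
changed, and at the other requirements in $\dom t_2$ the positive messages
of $q$ lie below the designated slots.

By elementarity, $\rob(t_2,i)=R(t_2,i,B)$ for some $B\in N$ of size at most
$\theta^+$. As $B\subseteq N$, the condition $q$ is counted in this join. So
$\val(q,i)\leq\rob(t_2,i)$, and the claim follows.

\smallskip
\emph{Step 3: Adding the witnesses.} Start with a stable extension of the
first approximation. For a fixed $i$, Step~2 can be iterated only countably
often, taking unions at limits. Treat all new requirements in the domain in
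this way, and repeat $\omega$ times. We obtain a stable $t$ such that
\begin{equation}\label{eq:rob}
d(E)\vee\rob(t,i)=1\qquad\text{whenever $i$ is new and }t(i)=(k,E).
\end{equation}

We now choose a sequence of $q_\alpha\in K_n$ of size at most $\theta$ which
obey $t$, such that the sets $\var(q_\alpha)\setminus\dom t$ are pairwise
disjoint. Go through the new requirements $i\in\dom t$. Suppose that the
join of the values $\val(q_\alpha,i)$ obtained so far is not above
$\rob(t,i)$. Let $B$ be the union of the sets $\var(q_\alpha)$ so far, and
append a condition counted in $R(t,i,B)$ which increases this join. This
happens only countably often for each $i$. So at most $\kappa$ conditions
are chosen, and $|B|\leq\theta$ throughout.

Put $p^*:=t\cup\bigcup_\alpha q_\alpha$. The $q_\alpha$ agree with $t$ and
hence with each other, so $p^*_{\leq n}\in K_n$. Clauses (O3) and (O4) are
inherited from $t_{\leq n}$ and the $q_\alpha$. For requirements in
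$\dom t$, (O2) follows from (O4). Any other requirement has positive
messages only in $p$ and in at most one $q_\alpha$, so (O2) holds for it as
well. The requirements in $\dom p$ remain settled, and the new ones in
$\dom t$ are settled by (A3), \eqref{eq:rob} and the choice of the
$q_\alpha$. The designated slots of the first approximation have not
changed. This proves $(*)$.
\end{proof}

\section{The closed forcing}\label{sec:generic}

Let $\QQ\in L$ be the set of assignments $p$ with $p_{\leq n}\in K_n$ for
all $n$, ordered by reverse inclusion. It contains the empty assignment. For
$p\in\QQ$ and an $n$-test $X$, we abbreviate $\val(p_{\leq n},X)$ and
$\poss(p_{\leq n+1},X)$ by $\val(p,X)$ and $\poss(p,X)$. We use
$f^\pm_{e,\tau}(p)$ in the same way.

\begin{lemma}\label{lem:Q}
Let $p\in\QQ$.
\begin{enumerate}[label=(\alph*)]
\item $\QQ$ is closed under unions of chains of size at most $\kappa$.
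\item If $q\in K_n$ obeys $p_{\leq n+1}$, then $p\cup q$ is contained in a
member of $\QQ$.
\item Any set of fewer than $\mu_n$ signals of level $n$ outside $\dom p$
can be added to $p$ as zeros. Any requirement outside $\dom p$ has the
designated slot $0$ in some extension of $p$.
\item Let $v\notin\dom p$ be a signal of level $n$. Suppose that its parent
is a zero of $p$, or that its parent is a requirement in $\dom p$ and $v$
satisfies the conclusion of (O4) for $q=p_{\leq n}$ and $t=p_{\leq n+1}$.
Then $p\cup\{(v,1)\}\in\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:basic}(c). In (b), the same lemma shows
that $p_{\leq n+1}\cup q$ is a precondition. Apply $(\mathrm C_n)$, and then
Lemma~\ref{lem:basic}(e) at level $n+1$. The first part of (c) is
Lemma~\ref{lem:basic}(d),(e). The second is proved like (b), since a
requirement outside $\dom p$ has no positive messages in $p$.

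In (d), $v$ is not the parent of a positive signal of $p$, because
$v\notin\dom p$. So the restriction of $p\cup\{(v,1)\}$ to the levels
$\leq n$ is in $K_n$. Its restriction to the levels $\leq n+1$ is in
$K_{n+1}$ by hypothesis, and Lemma~\ref{lem:basic}(e) covers the higher
levels.
\end{proof}

Fix a $\QQ$-generic filter $\mathcal G$ over $L$, and put
$G:=\bigcup\mathcal G$ and $V:=L[\mathcal G]$. By Lemma~\ref{lem:Q}, $V$ has
no new $\kappa$-sequences of elements of $L$, and $G$ is defined on all
variables. So Section~\ref{sec:names} applies. Conditions have size less
than $\lambda$, so (O3) and Lemma~\ref{lem:Q}(d) give, for every signal $v$
of level at least $1$,
\begin{equation}\label{eq:signal}
G(v)=1\iff\text{there is no $y<\lambda$ with }G((v,y))=1.
\end{equation}

Suppose that $G$ supports the parameters of a test $X$. If $X$ is a
sentence, let $\|X\|_G\in\BB_{I_G}$ be its Boolean value for forcing with
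$\PP_{I_G}$ over $V$. If $X=(n,\varphi_0,\varphi_1,\sigma)$, let $\|X\|_G$
be the value of $\exists x\,(\varphi_0(x,\sigma)\wedge\varphi_1(x,\sigma))$.

\begin{lemma}\label{lem:truth}
If $G$ supports the parameters of the $n$-test $X$, then
\[
\|X\|_G=\bigvee_{p\in\mathcal G}\val(p,X)=\bigwedge_{p\in\mathcal G}\poss(p,X).
\]
\end{lemma}

\begin{proof}
We have $\val(p,X)\leq\poss(p,X)$, since $p_{\leq n}$ obeys $p_{\leq n+1}$.
If the inequality is strict, Lemma~\ref{lem:Q}(b) gives an extension of $p$
with a strictly larger $\val$. By the closure of $\QQ$ and the ccc of $\BB$,
equality holds on a dense set. The second equation now follows from
Lemma~\ref{lem:basic}(a),(b).

We prove the first equation for sentences by induction on $n$. By
Lemma~\ref{lem:P}(b), an existential real quantifier is evaluated by the
join over the names supported by $G$. Each of these names is supported by a
member of $\mathcal G$, by closure. For a $\Pi^1_2$ sentence whose
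parameters have support in a countable closed $T\subseteq I_G$, the values
for $\PP$ over $L$ and for $\PP_{I_G}$ over $V$ both equal the value for
$\PP_T$ over $L$, by Shoenfield absoluteness. This gives the case $n=0$. In
the induction step, with $\rho$ ranging over the names supported by $G$,
\[
\|\exists y\,\neg\varphi(y)\|_G
=\bigvee_\rho-\|\varphi(\rho)\|_G
=\bigvee_\rho\bigvee_{p\in\mathcal G}-\poss(p,\varphi(\rho))
=\bigvee_{p\in\mathcal G}\val(p,\exists y\,\neg\varphi(y)).
\]
The equation for requirements follows from the one for sentences, since
$\mathcal G$ is directed.
\end{proof}

For the next two lemmas, let $i$ be a requirement of level $n+1$, let
$G(i)=(k,E)$, and let $\tau$ be a name.

\begin{lemma}\label{lem:total}
For every $k'\leq k$, some message $(i,k',\tau,b,y)$ is positive in $G$.
\end{lemma}

\begin{proof}
We argue by density below a condition $p$ with $p(i)=(k,E)$. For $k'<k$,
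apply Lemma~\ref{lem:Q}(d). Suppose that $k'=k$.

Fix $e\in E$ and put $N:=N_{e,\tau}$. As $|N|<\mu_n$, we may assume that
$\dom p$ contains all signals of level $n$ in $N$. Suppose that
$f^-_{e,\tau}(p)\neq f^+_{e,\tau}(p)$. Then there is $q\in C_e$ such that
$q\res N$ agrees with $p$ and
$\val(q,\varphi^i_0(\tau))\not\leq f^-_{e,\tau}(p)$. By $(\mathrm T_n)$ and
Lemma~\ref{lem:basic}(e), some extension of $p$ contains $q\res N$, and
$f^-_{e,\tau}$ is strictly larger there. After countably many such steps we
reach a condition at which $f^-_{e,\tau}$ and $f^+_{e,\tau}$ are equal.

Since $E$ is countable, \eqref{eq:f} lets us find one extension $p'$ which
achieves this for all $e\in E$. Choose a countable $b\subseteq\PP$ with
\[
\bigvee b=\bigvee_{e\in E}\big(d_e\wedge f^-_{e,\tau}(p')\big),
\]
and choose $y$ with $(i,k,\tau,b,y)\notin\dom p'$. The $d_e$ are pairwise
disjoint, so Lemma~\ref{lem:Q}(d) applies to this message.
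\end{proof}

\begin{lemma}\label{lem:correct}
Suppose that $G$ supports $\tau$ and the parameter of $i$, and put
$d:=-\|i\|_G$. Then $f:=d\wedge\bigvee b$ is the same for all positive
messages $(i,k,\tau,b,y)$ of $G$, and
\[
d\wedge\|\varphi^i_0(\tau)\|_G\ \leq\ f\ \leq\ -\|\varphi^i_1(\tau)\|_G.
\]
\end{lemma}

\begin{proof}
Let $p\in\mathcal G$ with $i\in\dom p$. Since $i$ is settled,
Lemma~\ref{lem:truth} gives $-d(E)\leq\val(p,i)\leq\|i\|_G$. For $e\in E$ we
have $u_e\sqsubseteq p_{\leq n+1}$, so
\[
\|i\|_G\leq\poss(p,i)\leq\poss(u_e,i)\leq-d_e.
\]
Hence $d=d(E)$. Applying (O4) to a condition in $\mathcal G$ which contains
two given messages shows that they yield the same $f$.

It remains to prove the two inequalities below each $d_e$. Fix $e\in E$ and
put $N:=N_{e,\tau}$. Let $p\in\mathcal G$ be any condition containing one of
the messages, so that $d_e\wedge f=d_e\wedge f^-_{e,\tau}(p)$. Since
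$p_{\leq n}$ obeys $u_e$, Lemma~\ref{lem:trim} gives $q_0,q_1\in C_e$ with
\[
q_\varepsilon\subseteq p,\qquad
\val(q_\varepsilon,\varphi^i_\varepsilon(\tau))
=\val(p,\varphi^i_\varepsilon(\tau))\qquad(\varepsilon<2).
\]
The condition $q_0$ shows that
$\val(p,\varphi^i_0(\tau))\leq f^-_{e,\tau}(p)$. Taking the join over $p$
proves the first inequality, by Lemma~\ref{lem:truth}.

For the second, let $q\in C_e$ with $q\res N\subseteq p$. Then $q_1$ agrees
with $q\res N$, and $q\res N\in N$ by \eqref{eq:trace}. The join of
$\val(q',\varphi^i_1(\tau))$ over all $q'\in C_e$ which agree with $q\res N$
is attained on a countable set, which we can take in $N$. Therefore
\[
\val(p,\varphi^i_1(\tau))\leq\bigvee\{\val(q',\varphi^i_1(\tau)):
q'\in C_e\cap N\text{ agrees with }q\res N\}.
\]
Each such $q'$ has its domain inside $N$, so it agrees with $q$. By
Lemma~\ref{lem:basic}(c), $q\cup q'$ obeys $u_e$, and thus
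\[
\val(q,\varphi^i_0(\tau))\wedge\val(q',\varphi^i_1(\tau))
\leq\val(q\cup q',i)\leq\poss(u_e,i)\leq-d_e.
\]
Taking joins over $q'$ and $q$ gives
$d_e\wedge f^-_{e,\tau}(p)\wedge\val(p,\varphi^i_1(\tau))=0$. The join over
$p$ gives $d_e\wedge f\wedge\|\varphi^i_1(\tau)\|_G=0$.
\end{proof}

\section{Verification}\label{sec:verification}

Let $g$ be $\PP_{I_G}$-generic over $V=L[\mathcal G]$. We first prove items
(2)--(4) of Theorem~\ref{thm:main} in $V[g]$, and then transfer them to a
ccc extension of $L$.

\subsection{Separation}

Fix $n<\omega$. For $\varepsilon<2$, let $D_\varepsilon(i,k,z)$ say that $i$
is a requirement of level $n+1$ and that some message $(i,k,\nu(z),b,y)$
with $\side(b)=\varepsilon$ is positive in $G$.

\begin{lemma}\label{lem:D}
In $V[g]$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $D_0$ and $D_1$ are $\Sigma^1_{n+3}$.
\item For every requirement $i$ of level $n+1$ and every real $z$, at least
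one of $D_0(i,0,z)$ and $D_1(i,0,z)$ holds.
\item Let $i=(n,\varphi_0,\varphi_1,\sigma)$ and $G(i)=(k,E)$. Suppose that
$G$ supports $\sigma$ and that the sets
$X_\varepsilon:=\{z:\varphi_\varepsilon(z,\sigma^g)\}$ are disjoint. Then
the two sets $\{z:D_\varepsilon(i,k,z)\}$ partition $\R$ and contain $X_0$
and $X_1$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set of positive signals of level $m$ is $\Sigma^1_{m+3}$, by
induction on $m$. For $m=0$ this is Lemma~\ref{lem:definable}(b). At level
$m+1$, \eqref{eq:signal} defines it by the conjunction of a $\Sigma^1_3$
formula and a $\Pi^1_{m+3}$ formula. Now use Lemmas~\ref{lem:definable}
and~\ref{lem:canonical}.

(b) This is Lemma~\ref{lem:total} for $k'=0$.

(c) Fix $z$ and let $\tau:=\nu(z)$. By Lemma~\ref{lem:total} there is a
positive message $(i,k,\tau,b,y)$. Let $d$ and $f$ be as in
Lemma~\ref{lem:correct}. Write $\pi:=\pi_{I_G}$, and identify $g$ with the
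ultrafilter it generates on $\BB_{I_G}$. As $X_0$ and $X_1$ are disjoint,
$d\in g$. By \eqref{eq:proj},
\[
\side(b)=0\iff\pi\Big(\bigvee b\Big)\in g\iff\pi(f)\in g.
\]
So $\side(b)$ does not depend on the message, and exactly one of
$D_0(i,k,z)$ and $D_1(i,k,z)$ holds. The two bounds for $f$ in
Lemma~\ref{lem:correct} belong to $\BB_{I_G}$, so they are also bounds for
$\pi(f)$. Hence $z\in X_0$ implies $\pi(f)\in g$, and $z\in X_1$ implies
$\pi(f)\notin g$.
\end{proof}

\begin{proposition}\label{prop:sep}
In $V[g]$, $\Sigma^1_{n+3}(a)$-separation holds for every real $a$.
\end{proposition}

\begin{proof}
Let $\varphi_0(\cdot,a)$ and $\varphi_1(\cdot,a)$ define disjoint
$\Sigma^1_{n+3}(a)$ sets. Let $k$ be the designated slot of the requirement
$(n,\varphi_0,\varphi_1,\nu(a))$ in $G$. By Lemmas~\ref{lem:canonical}
and~\ref{lem:D}(a), the two sets
\[
\{z:\exists i\,[\,i=(n,\varphi_0,\varphi_1,\nu(a))\wedge
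D_\varepsilon(i,k,z)\,]\}\qquad(\varepsilon<2)
\]
are $\Sigma^1_{n+3}(a)$, since $k$ is an integer. By Lemma~\ref{lem:D}(c)
they are complementary and separate the given sets.
\end{proof}

\begin{proposition}\label{prop:nonsep}
In $V[g]$ there are disjoint parameter-free $\Pi^1_{n+3}$ sets which no
$\Del^1_{n+3}$ set separates.
\end{proposition}

\begin{proof}
Let $C:=\{c_i:i\text{ is a requirement of level }n+1\}$. By
Lemma~\ref{lem:P}(c), $z=c_i$ implies $\la i\ra\in\supp\nu(z)$. So
$z\notin C$ can be verified by going through the countable set
$\supp\nu(z)$, and $\R\setminus C$ is $\Sigma^1_3$. Hence the sets
\[
Y_\varepsilon:=(\R\setminus C)\cup\{c_i:D_\varepsilon(i,0,c_i)\}
\qquad(\varepsilon<2)
\]
are $\Sigma^1_{n+3}$. They cover $\R$ by Lemma~\ref{lem:D}(b). Suppose that
their complements are separated by a $\Del^1_{n+3}$ set. Then there is
$X\in\Del^1_{n+3}$ with $X\subseteq Y_1$ and $\R\setminus X\subseteq Y_0$.

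Let $X$ and $\R\setminus X$ be defined by the $\Sigma^1_{n+3}$ formulas
$\varphi_0(\cdot,a)$ and $\varphi_1(\cdot,a)$. Adding an unused Cohen
coordinate to the support of $\nu(a)$ gives a set in $L$ of $\lambda$ many
names $\sigma$, all supported by $G$ and with value $a$. A condition of
$\QQ$ has at most $\kappa$ requirements in its domain. So by
Lemma~\ref{lem:Q}(c) and genericity, for one of these names the requirement
$i=(n,\varphi_0,\varphi_1,\sigma)$ has the designated slot $0$. By
Lemma~\ref{lem:D}(c),
\[
c_i\in Y_0\iff c_i\in X,\qquad c_i\in Y_1\iff c_i\notin X.
\]
Both $c_i\in X$ and $c_i\notin X$ now contradict the choice of $X$.
\end{proof}

\subsection{The well-order}

\begin{proposition}\label{prop:wo}
In $V[g]$, the relation $z\prec z':\Leftrightarrow\nu(z)<_L\nu(z')$ is a
parameter-free $\Delta^1_3$ well-order of $\R$.
\end{proposition}

\begin{proof}
It is a well-order because $\nu$ is injective. It is $\Sigma^1_3$ by
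Lemmas~\ref{lem:definable}(a) and~\ref{lem:canonical}. Its complement is
defined by $z=z'\vee z'\prec z$, which is also $\Sigma^1_3$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\kappa^{\aleph_0}=\kappa$ in $L$, and hence in $V$. In $V$, let
$\chi$ be a large regular cardinal, and choose $M\prec H(\chi)$ of size
$\kappa$ which is closed under countable sequences, with $\kappa\subseteq M$
and $A,G,\PP_{I_G}\in M$. Put $S:=I_G\cap M$. This is a closed set of size
$\kappa$, and $S\in L$ by the closure of $\QQ$. So $\PP_S\in L$ is a ccc
forcing of size $\kappa$. We claim that it is as required.

It adds the distinct reals $c_\alpha$ for $\alpha<\kappa$, and there are
only $\kappa$ names with support contained in $S$. So it forces
$2^{\aleph_0}=\kappa$ over $L$.

Let $r\in\PP_S$, and let $g$ be $\PP_{I_G}$-generic over $V$ with $r\in g$.
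Then $g_S$ is $\PP_S$-generic over $L$. The reals of $L[g_S]$ are the values
of the names with support contained in $S$. By the closure of $M$, these are
exactly the names in $M$ which $G$ supports.

Let $\psi(y)$ be a formula of second order arithmetic with such names as
parameters. By the maximum principle and Lemma~\ref{lem:P}(b), there is a
name $\rho$ supported by $G$ such that $\PP_{I_G}$ forces
$\exists y\,\psi(y)\to\psi(\rho)$ over $V$. By elementarity we can take
$\rho\in M$. The Tarski--Vaught criterion now shows that the reals of
$L[g_S]$ form an elementary substructure of the reals of $V[g]$, in the
language of second order arithmetic.

For each $n$, items (2) and (3) of the theorem can be expressed in this
language by means of universal sets, and so can item (4). They hold in
$V[g]$ by Propositions~\ref{prop:sep}, \ref{prop:nonsep} and~\ref{prop:wo}.
Hence they hold in $L[g_S]$. As $r$ was arbitrary, $\PP_S$ forces them over
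$L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $n\geq3$. Since $\Sig^1_n$ has separation, it does not have reduction,
by Fact~\ref{fact:classical}. The well-order and Fact~\ref{fact:red} exclude
reduction for $\Pil^1_n$. So uniformization fails on both sides. A
projective well-order of $\R$ of type $\omega_1$ would be a good $\Del^1_n$
well-order for all large $n$, which is impossible by
Fact~\ref{fact:addison}.
\end{proof}

\section{Questions}\label{sec:questions}

Under $\mathsf{MA}_{\aleph_1}$ every real satisfies $\Phi$, so a positive
answer to the first question would need a different coding.

\begin{question}
Are items (2) and (4) of Theorem~\ref{thm:main} jointly consistent with
Martin's axiom and $2^{\aleph_0}>\aleph_1$?
\end{question}

\begin{question}
Is a $\Delta^1_3$ well-order of the reals compatible with separation for
both $\Sig^1_3$ and $\Pil^1_3$?
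\end{question}

\section*{Use of AI}

The proofs and the text of this paper were produced by the AI system Claude
(Anthropic).

\end{document}
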